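\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\centerline{\bf Effective Kohn Algorithm for Special Domain}
\centerline{\bf by Differentiation of Characteristic Polynomials}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.3in\bigbreak\noindent{\small\bf Abstract.} Kohn's algorithm of 1979 seeks a subelliptic estimate for the $\bar\partial$-Neumann problem by producing multipliers from the Levi form until the constant $1$ is reached. A theorem of Siu from 2023 says that this can be done effectively for a finite type domain ${\rm Re}\,z_{n+1}+\sum_{j=1}^N|f_j|^2<0$ in ${\mathbb C}^{n+1}$, where the $f_j$ are holomorphic functions of all the variables. This note gives a short proof. The multipliers are written down in advance, as products of derivatives of characteristic polynomials of the coordinates, and the same root order $4n$ serves at every step. For type $\leq p$ the algorithm ends after at most $n(p/2)^n$ steps and gives the order of subellipticity $(8n)^{-n(p/2)^n}$.

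\bigbreak\noindent AMS Subject Classification: 32T25, 32T27, 32W05, 35N15.

\bigbreak\noindent Keywords: special domains, finite type, subelliptic multipliers, effective Kohn algorithm, characteristic polynomials, fiberwise differentiation.

\vskip.3in\bigbreak\noindent{\small\bf\S1. Introduction.} In 1979 Kohn [Ko79] proposed an algebraic way of proving subelliptic estimates. Let $\Omega=\{r<0\}$ be a domain in ${\mathbb C}^{n+1}$, $n\geq1$, which is smooth and pseudoconvex near a boundary point $P_0$. A {\it test form} is a smooth $(0,1)$-form $\varphi=\sum_k\varphi_k\,d\bar z_k$ on $\bar\Omega$ in the domain of the Hilbert space adjoint $\bar\partial^*$. The {\it subelliptic estimate of order $\varepsilon$} holds at $P_0$ if
$$
\tn{\varphi}_\varepsilon^2\lesssim\|\bar\partial\varphi\|^2+\|\bar\partial^*\varphi\|^2+\|\varphi\|^2\leqno(1.1)
$$
for all test forms supported in some fixed neighborhood of $P_0$. Here $\|\cdot\|$ is the $L^2$ norm on $\Omega$, $\tn{\cdot}_\varepsilon$ is the tangential Sobolev norm, and $\lesssim$ is inequality up to a constant factor. Kohn called a function $F$ a multiplier if (1.1) holds for some $\varepsilon>0$ with $F\varphi$ in place of $\varphi$ on the left. He showed that differentials, determinants and roots lead from known multipliers to new ones. The aim is to reach $F=1$.

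\bigbreak The relevant geometric hypothesis is due to D'Angelo [DA82]. With $P_0$ as the origin, the boundary has {\it type} $\leq p$ at $P_0$ if
$$
\ord(r\circ\gamma)\leq p\min_{1\leq k\leq n+1}\ord(z_k\circ\gamma)\leqno(1.2)
$$
for every nonconstant holomorphic germ $\gamma:({\mathbb C},0)\to({\mathbb C}^{n+1},0)$, where $\ord$ is the vanishing order at $0$. Catlin [Ca87] derived (1.1) from finite type by constructing plurisubharmonic weights, without multipliers. For a real-analytic boundary of finite type, Kohn proved with the help of [DF78] that his algorithm reaches $1$. That proof gives no lower bound for $\varepsilon$, because each root divides $\varepsilon$ by the order of the root. In fact Catlin and D'Angelo [CD10, Prop.4.4] found domains of fixed type for which the full radicals in Kohn's algorithm require roots of arbitrarily high order. One therefore asks for an {\it effective} algorithm, in which both the number of steps and the root orders are bounded in terms of $n$ and $p$.

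\bigbreak This question has been studied mainly for the {\it special domains}
$$
r={\rm Re}\,z_{n+1}+\sum_{j=1}^N|f_j(z_1,\cdots,z_{n+1})|^2<0\leqno(1.3)
$$
with $f_j$ holomorphic. For $f_j$ independent of $z_{n+1}$, effective algorithms were given by Siu [Si10, Si17], with full details for $n=2$, and by Kim and Zaitsev [KZ18, KZ21]. Siu [Si23] then allowed dependence on $z_{n+1}$. The proofs for general $n$ in [KZ21] and [Si23] cut down the common zero set of the multipliers one dimension at a time. Each stage calls for generic choices, control of the multiplicity of a Jacobian determinant, and new Weierstrass polynomials obtained by projecting the zero sets constructed so far. In [Si23] a second induction, based on expansions of determinants, removes the conjugate variables.

\bigbreak In this note we prove the main theorem of [Si23] without examining the zero set or the multiplicity of any multiplier. Skoda's theorem and the effective Nullstellensatz are not needed either. Two ideas are taken from earlier work. The first is Siu's fiberwise differentiation [Si10], [Si23, (5.3)], used also in [KZ21]: one differentiates a polynomial whose coefficients are functions of the $f_j$, treating the coefficients as constants. The second is the use of products of iterated derivatives, one factor for each variable, with roots of order bounded by the dimension. This occurs in [CD10, Th.5.1] for $f_j$ forming a triangular system. What we add is that the polynomials may be taken to be the equations of integral dependence of the coordinates over the $f_j$ and $z_{n+1}$. As functions of $z$ they vanish identically, so they are multipliers from the outset, for all the coordinates at once. A single induction on the total number of derivatives then finishes the proof.

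\bigbreak\noindent{\small\bf\S2. Statement of Result and Plan of Proof.} We first recall the analytic facts which we quote and the definition of the algorithm. All germs are taken at $P_0$.

\bigbreak\noindent(2.1) {\it Kohn's Rules.} Let $0<\varepsilon\leq1$. A smooth function germ $F$ is a {\it scalar multiplier of order $\varepsilon$} if (1.1) holds with $\tn{F\varphi}^2_\varepsilon$ on the left. A smooth $(1,0)$-form germ $\theta=\sum_k c_k\,dz_k$ is a {\it vector multiplier of order $\varepsilon$} if (1.1) holds with $\tn{\sum_k c_k\varphi_k}^2_\varepsilon$ on the left. A multiplier of order $\varepsilon$ is also one of every smaller order. Over the ring of smooth germs, the scalar multipliers of a given order form an ideal and the vector multipliers of a given order form a module. The following rules are [Ko79, Prop.4.7], with the orders obtained in its proof. They are listed in this form in [Si17, (2.1)].

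\medbreak\noindent(a) The function $r$ is a scalar multiplier of order $1$. If $L$ is a smooth $(1,0)$ vector field tangent to $\partial\Omega$, then $\sum_{i,k}r_{z_i\bar z_k}\,\overline{Lz_k}\,dz_i$ is a vector multiplier of order $\frac12$.

\medbreak\noindent(b) If $F$ is a scalar multiplier of order $\varepsilon$, then $\partial F$ is a vector multiplier of order $\varepsilon/2$.

\medbreak\noindent(c) If $\theta_1,\cdots,\theta_n$ are vector multipliers of order $\varepsilon$, then the coefficient of $dz_1\wedge\cdots\wedge dz_{n+1}$ in $\theta_1\wedge\cdots\wedge\theta_n\wedge\partial r$ is a scalar multiplier of order $\varepsilon$.

\medbreak\noindent(d) If $F$ is a scalar multiplier of order $\varepsilon$, $q$ is a positive integer, and $G$ is a smooth germ with $|G|^q\leq|F|$, then $G$ is a scalar multiplier of order $\varepsilon/q$.

\bigbreak\noindent(2.2) {\it The Algorithm.} We use the effective Kohn algorithm as defined in [Si17, (2.6)], with every root order equal to $4n$. Let $I_0$ be the ideal of smooth germs generated by $r$. Given $I_\nu$, define in turn

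\medbreak\noindent(i) the module $A_\nu$ generated by the forms in (a) and all $\partial F$ with $F\in I_\nu$,

\medbreak\noindent(ii) the ideal $\hat I_\nu$ generated by $I_\nu$ and the coefficients in (c) for $\theta_1,\cdots,\theta_n\in A_\nu$,

\medbreak\noindent(iii) the ideal $I_{\nu+1}$ generated by all smooth germs $G$ such that $|G|^{4n}\leq|F|$ for some $F\in\hat I_\nu$.

\medbreak\noindent By (2.1) one step divides the order by $2\cdot4n$. Thus every element of $I_\nu$ is a scalar multiplier of order $(8n)^{-\nu}$.

\bigbreak\noindent(2.3) {\it Main Theorem.} Let $\Omega\subset{\mathbb C}^{n+1}$ be given near a boundary point $P_0$ by (1.3), where $f_1,\cdots,f_N$ are holomorphic germs in all $n+1$ variables which vanish at $P_0$. Suppose that $\partial\Omega$ has type $\leq p$ at $P_0$. Then $1\in I_\nu$ for some $\nu\leq n(p/2)^n$. Consequently the effective Kohn algorithm (2.2) yields the subelliptic estimate (1.1) at $P_0$ with
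$$
\varepsilon=(8n)^{-n(p/2)^n}.
$$

\bigbreak\noindent(2.4) {\it Plan and Notation.} The proof has three parts.

\medbreak\noindent(1) Each coordinate satisfies a monic equation of degree at most $(p/2)^n$ whose coefficients are functions of $z_{n+1},f_1,\cdots,f_N$ (\S3).

\medbreak\noindent(2) The product rule relates each product of derivatives of these equations to the products with one derivative fewer (\S4).

\medbreak\noindent(3) This relation is realized by one step of the algorithm (\S5).

\medbreak\noindent The remarks in \S6 and \S7 are not used in the proof.

\medbreak Since ${\rm Re}\,z_{n+1}$ vanishes at $P_0$, a translation makes $P_0=0$ and preserves the form (1.3). Let ${\mathcal O}$ be the ring of holomorphic germs on ${\mathbb C}^{n+1}$ at $0$, and put
$$
f_0=z_{n+1},\qquad f=(f_0,f_1,\cdots,f_N),\qquad\mu=\dim_{\mathbb C}{\mathcal O}/(f_0,\cdots,f_N).
$$
For holomorphic $1$-form germs, $\equiv$ denotes congruence modulo $\sum_{j=0}^N{\mathcal O}\,df_j$.

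\bigbreak\noindent{\small\bf\S3. Characteristic Polynomials of Effective Degree.} The type enters only through the following inequality of D'Angelo [DA82, Th.2.7], whose proof we include for completeness.

\bigbreak\noindent(3.1) {\it Lemma.} $\mu\leq(p/2)^n$.

\bigbreak\noindent{\it Proof.} We use the standard formula for intersection with a complete intersection curve (see [Fu84, Appendix A.2, A.3]). Suppose that an ideal ${\mathfrak c}\subset{\mathcal O}$ with $n$ generators defines a curve, and that $\gamma_1,\cdots,\gamma_s$ are the normalizations of its branches. Then there are positive integers $m_i$ such that
$$
\dim_{\mathbb C}{\mathcal O}/({\mathfrak c},h)=\sum_{i=1}^s m_i\ord(h\circ\gamma_i)\leqno(3.1.1)
$$
for every $h\in{\mathcal O}$ which vanishes identically on no branch.

\medbreak We choose ${\mathbb C}$-linear combinations $h_1,\cdots,h_n$ of $f_1,\cdots,f_N$ successively so that
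$$
\mu_k:=\dim_{\mathbb C}{\mathcal O}/(f_0,h_1,\cdots,h_k,z_{k+1},\cdots,z_n)\leq(p/2)^k.
$$
Clearly $\mu_0=1$. If $\mu_{k-1}$ is finite, then ${\mathfrak c}=(f_0,h_1,\cdots,h_{k-1},z_{k+1},\cdots,z_n)$ defines a curve, and $z_k$ vanishes identically on none of its branches $\gamma_i$. Since $f_0\circ\gamma_i=0$, we have $r\circ\gamma_i=\sum_{j=1}^N|f_j\circ\gamma_i|^2$, and (1.2) gives
$$
2\min_{1\leq j\leq N}\ord(f_j\circ\gamma_i)\leq p\,\ord(z_k\circ\gamma_i).
$$
A combination $h_k$ with coefficients outside finitely many proper linear subspaces of ${\mathbb C}^N$ attains this minimum order on every branch. Comparing (3.1.1) for $h=h_k$ and $h=z_k$, we get $\mu_k\leq(p/2)\mu_{k-1}$. Finally $\mu\leq\mu_n$. \hfill$\square$

\bigbreak\noindent(3.2) {\it Lemma.} For $1\leq k\leq n$ there is a monic polynomial $P_k(t,w)$ of degree $\mu$ in $t$, with coefficients holomorphic in $w=(w_0,\cdots,w_N)$ near $0$, such that $P_k(z_k,f(z))$ is identically zero.

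\bigbreak\noindent{\it Proof.} Let $u_1=1,u_2,\cdots,u_\mu\in{\mathcal O}$ represent a basis of ${\mathcal O}/(f_0,\cdots,f_N)$. The Weierstrass preparation theorem in its module form (see [Na66, Ch.II]) says that every element of ${\mathcal O}$ can be written as $\sum_ic_i(f)u_i$ with holomorphic germs $c_i(w)$. Apply this to the elements $z_ku_i$. For the column vector $u=(u_i)$ we get $z_ku=M_k(f)u$, where $M_k(w)$ is a holomorphic $\mu\times\mu$ matrix. Since $u$ vanishes nowhere, $z_k$ is an eigenvalue of $M_k(f(z))$. Take $P_k(t,w)=\det(t\,{\rm Id}-M_k(w))$. \hfill$\square$

\bigbreak\noindent{\small\bf\S4. Products of Fiberwise Derivatives.} For $1\leq k\leq n$ and $m\geq0$ put
$$
g_{k,m}(z)=\frac{\partial^mP_k}{\partial t^m}(z_k,f(z)).
$$
By Lemma (3.2) and the chain rule,
$$
g_{k,0}=0,\qquad g_{k,\mu}=\mu!,\qquad dg_{k,m}\equiv g_{k,m+1}\,dz_k.
$$
Our multipliers will be the functions
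$$
G_\alpha=g_{1,\alpha_1}\,g_{2,\alpha_2}\cdots g_{n,\alpha_n},
$$
where $\alpha=(\alpha_1,\cdots,\alpha_n)$ is a multi-index of nonnegative integers. We write $|\alpha|=\sum_k\alpha_k$ and denote the $k$-th unit multi-index by $e_k$.

\bigbreak\noindent(4.1) {\it Proposition.} Suppose that all $\alpha_k\geq1$. Put $G=G_\alpha$ and $F_k=G_{\alpha-e_k}$. Then there are holomorphic $1$-form germs $\omega_k$ such that
$$
G\,dF_k\equiv G^2\,dz_k+F_k\,\omega_k\qquad(1\leq k\leq n).\leqno(4.1.1)
$$

\bigbreak\noindent{\it Proof.} Fix $k$ and write $g=g_{k,\alpha_k-1}$, $g'=g_{k,\alpha_k}$ and $H=\prod_{i\neq k}g_{i,\alpha_i}$. Then $F_k=gH$, $G=g'H$ and $dg\equiv g'\,dz_k$. Hence
$$
G\,dF_k=g'H\,(H\,dg+g\,dH)\equiv G^2\,dz_k+F_k\,g'\,dH.\eqno\square
$$

\bigbreak\noindent{\small\bf\S5. Smallest Eigenvalue and Termination of the Algorithm.} The next proposition is the only place where nonholomorphic multipliers occur. The determinant in its proof is bounded from below by a power of its smallest eigenvalue, so it never has to be expanded.

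\bigbreak\noindent(5.1) {\it Proposition.} Let $G,F_1,\cdots,F_n$ be holomorphic germs which satisfy (4.1.1). If $F_1,\cdots,F_n\in I_\nu$, then $G\in I_{\nu+1}$.

\bigbreak\noindent{\it Proof.} Since $r_{z_{n+1}}(0)\neq0$, the vector fields
$$
L_k=\frac{\partial}{\partial z_k}-\frac{r_{z_k}}{r_{z_{n+1}}}\,\frac{\partial}{\partial z_{n+1}}\qquad(1\leq k\leq n)
$$
are smooth near $0$. They satisfy $L_kr=0$ and $L_kz_i=\delta_{ik}$ for $i\leq n$. The forms
$$
\theta_i=\sum_{j=1}^N\overline{L_if_j}\;df_j+\sum_{\ell=1}^n\overline{L_iF_\ell}\;dF_\ell\qquad(1\leq i\leq n)
$$
belong to $A_\nu$, because the first sum is the form in (2.1)(a) for $L=L_i$. Let $B$ be the $n\times n$ matrix with entries $B_{ik}=\theta_i(L_k)$. Evaluating on the frame $L_1,\cdots,L_n,\partial/\partial z_{n+1}$, we see that the coefficient of $\theta_1\wedge\cdots\wedge\theta_n\wedge\partial r$ is $r_{z_{n+1}}\det B$. Hence $\det B\in\hat I_\nu$. The function $S=\sum_kF_k\overline{F_k}$ also belongs to $\hat I_\nu$.

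\medbreak For $\xi\in{\mathbb C}^n$ and $L=\sum_k\xi_kL_k$ we have
$$
\sum_{i,k=1}^n\overline{\xi_i}\,B_{ik}\,\xi_k=\sum_{j=1}^N|Lf_j|^2+\sum_{\ell=1}^n|LF_\ell|^2.\leqno(5.1.1)
$$
So $B$ is Hermitian and positive semidefinite, and its smallest eigenvalue $\lambda$ satisfies $0\leq\lambda^n\leq\det B$. Moreover, $0=Lr=\frac12Lf_0+\sum_{j=1}^N\overline{f_j}\,Lf_j$ gives
$$
|Lf_0|\lesssim\sum_{j=1}^N|Lf_j|.\leqno(5.1.2)
$$
Here and below the constants are uniform on a small neighborhood of $0$.

\medbreak Fix a point of this neighborhood, and let $\xi$ be a unit eigenvector for $\lambda$ at that point. By (5.1.1) and (5.1.2), all the numbers $|Lf_0|,\cdots,|Lf_N|$ and $|LF_1|,\cdots,|LF_n|$ are $\lesssim\sqrt\lambda$. Since $dz_k(L)=\xi_k$, evaluation of (4.1.1) on $L$ gives
$$
|G|^2\,|\xi_k|\lesssim\sqrt\lambda+|F_k|\qquad(1\leq k\leq n).
$$
Squaring and summing over $k$, we get $|G|^4\lesssim\lambda+S$. As $S$ is bounded, the $n$-th power of this inequality gives
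$$
|G|^{4n}\leq C\,(\det B+S)
$$
near $0$, for some constant $C$. The right-hand side is an element of $\hat I_\nu$. Therefore $G\in I_{\nu+1}$. \hfill$\square$

\bigbreak\noindent(5.2) {\it Proof of Main Theorem.} We show by induction on $|\alpha|$ that $G_\alpha\in I_{|\alpha|}$. If some $\alpha_k$ is zero, and in particular if $|\alpha|=0$, then $G_\alpha=0$ and there is nothing to prove. Otherwise every $G_{\alpha-e_k}$ lies in $I_{|\alpha|-1}$ by the induction hypothesis, and Propositions (4.1) and (5.1) give $G_\alpha\in I_{|\alpha|}$.

\medbreak For $\alpha=(\mu,\cdots,\mu)$ the function $G_\alpha$ is the nonzero constant $(\mu!)^n$. Thus $1\in I_{n\mu}$, and (1.1) holds with $\varepsilon=(8n)^{-n\mu}$ by (2.2). By Lemma (3.1), $n\mu\leq n(p/2)^n$. \hfill$\square$

\bigbreak\noindent{\small\bf\S6. Remark on Domains of Catlin and D'Angelo.} The domains of [CD10, Prop.4.4] lie in ${\mathbb C}^3$ and are given by
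$$
f_1=z_1^a,\qquad f_2=z_2^b+z_2z_1^K\qquad(K>a\geq2,\ b\geq3).
$$
Their type does not depend on $K$, but the second full radical in Kohn's original algorithm requires a root of order at least $K$. The arguments of \S4 and \S5 apply to any monic polynomials with $P_k(z_k,f)=0$. If the degrees are $d_1,\cdots,d_n$, they give $1\in I_{d_1+\cdots+d_n}$. Here we may take
$$
P_1=t^a-w_1,\qquad P_2=(t^b-w_2)^a-(-t)^aw_1^K.
$$
So $1$ is reached in at most $a+ab$ steps with roots of order $8$. The exponent $K$ occurs only in a coefficient of $P_2$, and fiberwise differentiation treats that coefficient as a constant.

\bigbreak\noindent{\small\bf\S7. Remarks on Holomorphic Algorithm and Role of Last Variable.}

\bigbreak\noindent(7.1) {\it Version with Jacobian Determinants Only.} The algebraic part of [KZ21] and [Si23] concerns germs $f_1,\cdots,f_N$ vanishing at $0\in{\mathbb C}^n$ which generate an ideal of finite colength $\mu$. There one must reach $1$ by forming Jacobian determinants, ideals and roots of holomorphic germs. Lemma (3.2) and Proposition (4.1) hold in that setting with the same proofs, $f_0$ being omitted. Solve (4.1.1) for $G^2dz_k$ and take the exterior product over $k$. It follows that $G_\alpha^{2n}$ lies in the ideal generated by the $G_{\alpha-e_k}$ and the Jacobian determinants of $n$ germs chosen from the $f_j$ and the $G_{\alpha-e_k}$. Hence $1$ is reached in at most $n\mu$ rounds with roots of order $2n$, which reproves [KZ21, Th.1.4].

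\medbreak For comparison, the order of subellipticity obtained in [KZ21, Th.1.5] is the reciprocal of $4(2n+2)^{2(n\mu)^{(3n)^{n+1}}}$, while (5.2) gives the reciprocal of $(8n)^{n\mu}$. We make no claim that the latter is close to optimal.

\bigbreak\noindent(7.2) {\it The Function $f_0$.} The function $f_0=z_{n+1}$ has to be included in the definition of $\mu$ (compare [CD10, Prop.4.3]). For example, ${\rm Re}\,z_2+|z_1|^2<0$ has type $2$, although $(z_1)$ has infinite colength in two variables. Including $f_0$ costs nothing, because by (5.1.2) its tangential derivatives are dominated by the Levi form. The use of holomorphic germs with this domination property alongside the $f_j$ appears in [KZ21, Cor.1.7], following Fassina [Fa20].

\medbreak Our proof uses only that $r={\rm Re}\,f_0+\sum_{j=1}^N|f_j|^2$ with $f(0)=0$ and $\partial f_0/\partial z_{n+1}\neq0$ at $0$. It therefore also covers a boundary point $P_0$ of (1.3) at which $dr\neq0$ and the values $c_j=f_j(P_0)$ are not all zero. One takes
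$$
f_0=z_{n+1}-z_{n+1}(P_0)+2\sum_{j=1}^N\overline{c_j}\,(f_j-c_j),
$$
replaces $f_j$ by $f_j-c_j$ for $j\geq1$, and translates and permutes the coordinates.

\bigbreak\noindent{\bf References}

\medbreak\noindent[Ca87] D. Catlin, Subelliptic estimates for the $\bar\partial$-Neumann problem on pseudoconvex domains. {\it Ann. of Math.} {\bf 126} (1987), 131 -- 191.

\medbreak\noindent[CD10] D. W. Catlin and J. P. D'Angelo, Subelliptic estimates. In: {\it Complex Analysis}, Trends Math., Birkh\"auser, Basel, 2010, 75 -- 94. arXiv:0906.0009.

\medbreak\noindent[DA82] J. P. D'Angelo, Real hypersurfaces, orders of contact, and applications. {\it Ann. of Math.} {\bf 115} (1982), 615 -- 637.

\medbreak\noindent[DF78] K. Diederich and J. E. Fornaess, Pseudoconvex domains with real-analytic boundary. {\it Ann. of Math.} {\bf 107} (1978), 371 -- 384.

\medbreak\noindent[Fa20] M. Fassina, Algorithms for subelliptic multipliers in ${\mathbb C}^2$. arXiv:2003.00128.

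\medbreak\noindent[Fu84] W. Fulton, {\it Intersection Theory}. Springer-Verlag, Berlin, 1984.

\medbreak\noindent[KZ18] S.-Y. Kim and D. Zaitsev, Jet vanishing orders and effectivity of Kohn's algorithm in dimension 3. {\it Asian J. Math.} {\bf 22} (2018), 545 -- 568.

\medbreak\noindent[KZ21] S.-Y. Kim and D. Zaitsev, Triangular resolutions and effectiveness for holomorphic subelliptic multipliers. {\it Adv. Math.} {\bf 387} (2021). Statements are numbered as in arXiv:2003.06482.

\medbreak\noindent[Ko79] J. J. Kohn, Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions. {\it Acta Math.} {\bf 142} (1979), 79 -- 122.

\medbreak\noindent[Na66] R. Narasimhan, {\it Introduction to the Theory of Analytic Spaces}. Lecture Notes in Math. {\bf 25}, Springer-Verlag, Berlin, 1966.

\medbreak\noindent[Si10] Y.-T. Siu, Effective termination of Kohn's algorithm for subelliptic multipliers. {\it Pure Appl. Math. Q.} {\bf 6} (2010), 1169 -- 1241.

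\medbreak\noindent[Si17] Y.-T. Siu, New procedure to generate multipliers in complex Neumann problem and effective Kohn algorithm. {\it Sci. China Math.} {\bf 60} (2017), 1101 -- 1128. arXiv:1703.06257.

\medbreak\noindent[Si23] Y.-T. Siu, Effective Kohn algorithm for special domain defined by functions depending on all variables. arXiv:2306.16494.

\end{document}
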